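\documentclass[11pt]{article}

\usepackage{a4wide}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\varepsilon}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\im}{Im}
\newcommand{\eop}{\hfill$\square$\medskip}

\begin{document}

\title{A Short Proof of Singularity Formation in a Surface Wave Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Castro, C\'ordoba and Gancedo on finite time blow up for the Burgers equation with the dispersive term $\Lambda^\al Hu$, $0\leq\al<1$. For $0<\al<1$ we test the solution against a weight which inverts the dispersive operator up to a square integrable kernel. One explicit Fourier transform then replaces the singular integral estimates of the original proof. For $\al=0$ the Cauchy--Schwarz inequality gives the key pointwise bound with its sharp constant, and hence a larger class of singular solutions.
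\end{abstract}

\section{Introduction.}

This note concerns the breakdown of real valued solutions of
\begin{equation}\label{eq}
u_t+uu_x=Lu,\qquad u(x,0)=u_0(x),\qquad L=\Lambda^\al H,
\end{equation}
where $x\in\R$ and $0\leq\al<1$. With $\hat f(\xi)=\int f(x)e^{-ix\xi}dx$, the Hilbert transform $H$ and the operator $\Lambda^\al$ are given by
$$Hf(x)=\frac1\pi P.V.\int_\R\frac{f(x-z)}{z}dz,\qquad \widehat{Hf}=-i\sign(\xi)\hat f,\qquad \widehat{\Lambda^\al f}=|\xi|^\al\hat f.$$
For $\al=0$ this is the Burgers--Hilbert equation, a model for the motion of a vorticity discontinuity (see \cite{MW} and \cite{BH}).

A. Castro, D. C\'ordoba and F. Gancedo \cite{CCG} proved blow up in $C^{1+\delta}$ for finite energy data. Their Theorem 2.1 gives an explicit criterion for $\al=0$, and their Theorem 3.1 covers $0<\al<1$ (see also \cite{H12} for $\al=1/2$). Wave breaking, in which the solution also stays bounded, was proved later for various ranges of $\al<2/3$ in \cite{HT}, \cite{H17}, \cite{Y} and \cite{SW}, and for all $\al<1$ by S.-J. Oh and F. Pasqualotto \cite{OP} through modulation theory. A simple criterion for gradient blow up when $\al<3/5$ appears in \cite{BNR}. Our aim is to simplify the proofs of the two theorems of \cite{CCG}. We do not address the boundedness of $u$.

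In section \ref{s2} we treat $\al=0$. We keep the second order differential inequality of \cite{CCG}, but replace their level set argument by one application of the Cauchy--Schwarz inequality. It gives
\begin{equation}\label{pw}
f(x)^4\leq\frac{4}{\pi^2}\|f\|_{L^2}^2\int_\R\frac{(f(x)-f(x-z))^2}{z^2}dz,
\end{equation}
with the best constant $4/\pi^2$ in place of $16$.

Section \ref{s3} contains the main simplification. As in \cite{CCG}, we follow a convolution $w*u$ along a trajectory and derive a Riccati inequality. A related argument for fractional dissipation is due to H. Dong, D. Du and D. Li \cite{DDL}. In \cite{CCG} the weight is glued from two powers, and most of the proof goes into a kernel formula for $L$ and pointwise bounds for $Lw$ in three regions. We take instead
\begin{equation}\label{w}
w(z)=\sign(z)\,|z|^{\al-1}e^{-|z|}.
\end{equation}
Then $w*Lu$ is a constant multiple of $u$ plus a term bounded by $\|u\|_{L^2}$, in analogy with $H^2u=-u$, and no pointwise bound for $Lw$ is needed. For $\al=0$, J.-C. Saut and Y. Wang \cite[Theorem 2.7]{SW} obtained a criterion of the same form as ours with the weight $e^{-z}$ on a half line. The power $|z|^{\al-1}$ is what lets us reach every $\al<1$.

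The theorems of \cite{CCG} are worded as $\lim_{t\to T}\|u(\cdot,t)\|_{C^{1+\delta}}=\infty$, and they are proved there by excluding a global solution. Sections \ref{s2} and \ref{s3} replace those proofs completely. Obtaining a true limit is a separate matter, not discussed in \cite{CCG}, and we settle it in the appendix.

Throughout, $0<\delta<1$. A \emph{solution on $[0,T)$} is a function $u\in C([0,T),L^2)$ satisfying \eqref{eq} whose $C^{1+\delta}$ norm is bounded on compact subintervals. By interpolation it is continuous with values in $C^{1+\delta'}$ for $\delta'<\delta$. We use the classical fact that $H$ is bounded on $L^2\cap C^\gamma$ for noninteger $\gamma>0$. It shows that $u_t$ is continuous with values in the bounded continuous functions, and with values in $L^2\cap C^{\delta'}$ if $\al=0$.

Two identities will be needed. The group $e^{tL}$ is unitary on $L^2$, and $(e^{-tL}u)_t=-e^{-tL}(uu_x)$ is continuous in $L^2$. Hence $\frac{d}{dt}\|u\|_{L^2}^2=-2\int u^2u_x\,dx=0$, that is,
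\begin{equation}\label{L2}
\|u(\cdot,t)\|_{L^2}=\|u_0\|_{L^2}.
\end{equation}
The same computation for the difference of two solutions, with Gronwall's lemma, gives uniqueness.

Next, let $w$ be the weight \eqref{w} if $\al>0$, and let $w(z)=1/(\pi z)$, with principal values, if $\al=0$. Then $w*u$ is $C^1$ in $(x,t)$, and \eqref{eq} gives
$$(\pa_t+u\pa_x)(w*u)=\int_\R w(z)\,(u(x)-u(x-z))\,u_x(x-z)\,dz+w*Lu.$$
The integrand is $\frac12w(z)\,\pa_z(u(x)-u(x-z))^2$, and $w(z)(u(x)-u(x-z))^2$ vanishes at $0$ and at $\pm\infty$. Integrating by parts on each half line, we obtain the identity that also underlies \cite{CCG}:
\begin{equation}\label{id}
(\pa_t+u\pa_x)(w*u)=-\frac12\int_\R w'(z)\,(u(x)-u(x-z))^2dz+w*Lu.
\end{equation}
We evaluate it on the trajectory $X'(t)=u(X(t),t)$, $X(0)=\be_0$, which is defined on all of $[0,T)$.

\section{Blow up in the Burgers--Hilbert case.}\label{s2}

The following result contains Theorem 2.1 of \cite{CCG}, whose hypotheses are $Hu_0(\be_0)>0$ and $u_0(\be_0)\geq(32\pi\|u_0\|^2_{L^2})^{1/3}$.

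\begin{thm}\label{t1}
Let $\al=0$ and $u_0\in L^2(\R)\cap C^{1+\delta}(\R)$. Suppose that, for some $\be_0\in\R$,
$$Hu_0(\be_0)\geq0\qquad\text{and}\qquad u_0(\be_0)>\Big(\frac8\pi\|u_0\|_{L^2}^2\Big)^{1/3}.$$
Then the solution of \eqref{eq} has a finite maximal time of existence $T$, and
$$\lim_{t\to T}\|u(\cdot,t)\|_{C^{1+\delta}}=\infty.$$
\end{thm}

Proof: Let $u$ be a solution on $[0,T)$ and put $J(t)=u(X(t),t)$. Then $J'(t)=Hu(X(t),t)$. Since $H^2u=-u$, identity \eqref{id} reads
\begin{equation}\label{second}
J''(t)=\frac1{2\pi}\int_\R\frac{(u(X(t),t)-u(X(t)-z,t))^2}{z^2}dz-J(t).
\end{equation}
The integral is bounded from below by the next lemma.

\begin{lemma}\label{l1}
Inequality \eqref{pw} holds for every $f\in L^2(\R)\cap C^{1+\delta}(\R)$ and every $x\in\R$.
\end{lemma}

Proof of lemma \ref{l1}: We may assume $f(x)\neq0$. Let $D$ be the integral in \eqref{pw} and $E=\|f\|_{L^2}^2$. For $R>0$, the Cauchy--Schwarz inequality in $\R^2$ gives
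$$\frac{f(x)^2}{z^2+R^2}\leq\frac{(f(x)-f(x-z))^2}{z^2}+\frac{f(x-z)^2}{R^2}.$$
Integration in $z$ yields $\pi f(x)^2/R\leq D+E/R^2$. Now take $R=2E/(\pi f(x)^2)$. \eop

Write $J_0=J(0)$ and $\kappa=\pi/(8\|u_0\|_{L^2}^2)-J_0^{-3}$, which is positive by hypothesis. From \eqref{second}, \eqref{pw} and \eqref{L2},
$$J''\geq\frac{\pi J^4}{8\|u_0\|_{L^2}^2}-J\geq\kappa J^4\qquad\text{whenever }J\geq J_0.$$
In particular $J''(0)>0$. Since $J'(0)\geq0$, at a first zero of $J''$ we would have $J\geq J_0$, which is impossible. So $J'>0$ and $J''\geq\kappa J^4$ on $(0,T)$. Multiplying by $J'$ and integrating, we find $(J')^2\geq\frac{2\kappa}{5}(J^5-J_0^5)$, and therefore
$$T\leq\int_{J_0}^\infty\Big(\frac{2\kappa}{5}(s^5-J_0^5)\Big)^{-1/2}ds<\infty.$$
The existence of the solution and the limit at the maximal time follow from the usual local theory, recalled in lemma \ref{local}. \eop

\begin{rem}
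Equality holds in \eqref{pw} for $f(x)=1/(1+x^2)$ at $x=0$. The data $u_0=\lambda f$ satisfy the hypotheses of theorem \ref{t1}, with $\be_0=0$, for every $\lambda>4$.
\end{rem}

\section{Blow up for every $0<\al<1$.}\label{s3}

Here $w$ is the weight \eqref{w}. Part (a) below is a quantitative form of what the proof of Theorem 3.1 in \cite{CCG} establishes. Part (b) is that theorem as it is worded.

\begin{thm}\label{t2}
Let $0<\al<1$ and $0<\delta<1$.

(a) There is a constant $K=K(\al)>0$ with the following property. If $u_0\in L^2(\R)\cap C^{1+\delta}(\R)$ and
\begin{equation}\label{crit}
J_0:=(w*u_0)(\be_0)\geq K(1+\|u_0\|_{L^2})^{1/2}
\end{equation}
for some $\be_0\in\R$, then every solution of \eqref{eq} on $[0,T)$ has $T\leq16\,\Gamma(\al)/J_0$. Condition \eqref{crit} holds for suitable $u_0\in C_c^\infty(\R)$.

(b) There are $u_0\in L^2(\R)\cap C^{1+\delta}(\R)$ and $T<\infty$ such that the solution belongs to $C([0,T),L^2\cap C^{1+\delta})$ and $\lim_{t\to T}\|u(\cdot,t)\|_{C^{1+\delta}}=\infty$.
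\end{thm}

Proof: We prove (a) here and (b) in the appendix. The dispersive term is handled by the following lemma.

\begin{lemma}\label{l2}
Let $c=2\Gamma(\al)\sin(\pi\al/2)$. There is $C_1=C_1(\al)$ such that, for $f\in L^2(\R)\cap C^{1+\delta}(\R)$,
$$\|w*Lf+cf\|_{L^\infty}\leq C_1\|f\|_{L^2}.$$
\end{lemma}

Proof of lemma \ref{l2}: Euler's integral $\int_0^\infty z^{\al-1}e^{-(1+i\xi)z}dz=\Gamma(\al)(1+i\xi)^{-\al}$ gives $\hat w(\xi)=2i\Gamma(\al)\im\,(1+i\xi)^{-\al}$. So the operator $f\mapsto w*Lf+cf$ has symbol
$$m(\xi)=-i\sign(\xi)|\xi|^\al\hat w(\xi)+c=2\Gamma(\al)\im\Big[\Big(i+\frac1{|\xi|}\Big)^{-\al}-i^{-\al}\Big].$$
The function $s\mapsto(i+s)^{-\al}$ and its derivative have modulus at most $1$ for $s\geq0$. Hence $|m(\xi)|\leq2\Gamma(\al)\min(2,1/|\xi|)$, so $m\in L^2$ and $\|m\hat f\|_{L^1}\leq\|m\|_{L^2}\|\hat f\|_{L^2}$. Fourier inversion completes the proof. \eop

Let $u$ be a solution on $[0,T)$. Omitting $t$ from the notation, set
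$$J=(w*u)(X),\qquad V=\int_\R|w(z)|\,(u(X)-u(X-z))^2dz.$$
Since $-w'(z)=\big(1+\frac{1-\al}{|z|}\big)|w(z)|\geq|w(z)|$, identity \eqref{id}, lemma \ref{l2} and \eqref{L2} give
$$J'\geq\frac V2-c\,|u(X)|-C_1\|u_0\|_{L^2}.$$
The quantity $V$ controls both $u(X)$ and $J$. First, $|w|\geq1/e$ on $(0,1)$, so the triangle inequality in $L^2(0,1)$ gives
$$|u(X)|\leq\|u(X)-u(X-\cdot)\|_{L^2(0,1)}+\|u(X-\cdot)\|_{L^2(0,1)}\leq\sqrt{eV}+\|u_0\|_{L^2}.$$
Second, $\int w=0$ and $\int|w|=2\Gamma(\al)$, so the Cauchy--Schwarz inequality gives
$$J^2=\Big(\int_\R w(z)\,(u(X)-u(X-z))\,dz\Big)^2\leq2\Gamma(\al)V.$$
Using $c\sqrt{eV}\leq V/4+ec^2$ and writing $C_2=ec^2+c+C_1$, we arrive at
$$J'\geq\frac{J^2}{8\Gamma(\al)}-C_2(1+\|u_0\|_{L^2}).$$
Take $K^2=16\,\Gamma(\al)C_2$. By \eqref{crit}, $J'\geq J^2/(16\,\Gamma(\al))>0$ whenever $J\geq J_0$. Thus $J$ never falls below $J_0$, and
$$0<\frac1{J(t)}\leq\frac1{J_0}-\frac{t}{16\,\Gamma(\al)}\qquad\text{for }0\leq t<T.$$
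This is the bound on $T$.

Finally, let $\varphi\geq0$ be a nonzero function in $C_c^\infty((-\infty,0))$, so that $(w*\varphi)(0)>0$. For $u_0=\lambda\varphi$ and $\be_0=0$, the two sides of \eqref{crit} grow like $\lambda$ and $\lambda^{1/2}$ respectively. So \eqref{crit} holds for all large $\lambda$. \eop

\begin{rem}
For data in $C_c^\infty(\R)$ satisfying \eqref{crit}, the smooth solution has a finite maximal time $T$. By the continuation criterion recalled in the appendix, $\int_0^T\|u_x\|_{L^\infty}dt=\infty$. In particular every $C^{1+\delta}$ norm has upper limit $\infty$ at $T$. We do not claim a true limit for these particular solutions. Part (b) uses different data.
\end{rem}

\section{Appendix}

Here we obtain the limits in theorem \ref{t1} and theorem \ref{t2}(b). None of this was used to bound the time of existence. For $\al=0$ the standard iteration is enough.

\begin{lemma}\label{local}
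Let $\al=0$ and $Y=L^2\cap C^{1+\delta}$. There is $c_0>0$ such that every $u_0\in Y$ has a solution up to time $c_0/(1+\|u_0\|_Y)$. If its maximal time $T$ is finite, then $\|u(\cdot,t)\|_{C^{1+\delta}}\to\infty$ as $t\to T$.
\end{lemma}

Proof: Integration along characteristics shows that the solution of $f_t+vf_x=g$ satisfies
$$\|f(t)\|_Y\leq\Big(\|f(0)\|_Y+\int_0^t\|g\|_Y\,ds\Big)\exp\Big(C\int_0^t\|v\|_Y\,ds\Big).$$
Set $u^0=0$ and solve $u^{n+1}_t+u^nu^{n+1}_x=Hu^n$ with data $u_0$. Since $H$ is bounded on $Y$, we have $\|u^n\|_Y\leq2\|u_0\|_Y$ on the stated interval if $c_0$ is small. The differences $d^n=u^{n+1}-u^n$ solve $d^n_t+u^nd^n_x=Hd^{n-1}-u^n_xd^{n-1}$ with zero data. The $L^2$ energy estimate gives $\sup_t\|d^n\|_{L^2}\leq\frac12\sup_t\|d^{n-1}\|_{L^2}$ for small $c_0$, so $u^n$ converges to a solution. Restarting at time $t$ gives $1+\|u(\cdot,t)\|_Y\geq c_0/(T-t)$, and we conclude by \eqref{L2}. \eop

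For $0<\al<1$ this iteration is not available, because $e^{tL}$ is unbounded on H\"older spaces. That same unboundedness yields (b): we make short waves focus at a prescribed time. The mechanism is the dispersive blow up of J. Bona and J.-C. Saut \cite{BSa}, and it differs from the steepening detected in section \ref{s3}. We compare successive smooth approximations in the manner of \cite{BSm}.

We use the classical Sobolev theory (\cite{K}, \cite{KP}; see also \cite{LPS}), in which $L$ drops out of the energy estimates because it is a skew-adjoint multiplier. Data in $H^\infty=\bigcap_sH^s$ have a local $H^\infty$ solution in both time directions. It continues as long as $\int\|u_x\|_{L^\infty}dt$ is finite, and for $s>3/2$
\begin{equation}\label{Hs}
\|u(\cdot,t)\|_{H^s}\leq\|u(\cdot,0)\|_{H^s}\exp\Big(C_s\Big|\int_0^t\|u_x\|_{L^\infty}d\tau\Big|\Big).
\end{equation}
In particular, if the data are small enough in one such $H^s$, the solution exists for $|t|\leq1$ and $\|u_x\|_{L^\infty}\leq1$ there.

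\medskip

Proof of theorem \ref{t2}(b): We work on $-1\leq t\leq0$ and place the singularity at $t=0$. Fix a real Schwartz function $\phi\neq0$ with $\hat\phi$ supported in $1<|\xi|<2$. For $n\geq1$ write $N=2^n$ and
$$\phi_n(x)=\ep\, nN^{-1-\delta}\phi(N(x-x_n)),\qquad v_n=e^{tL}\phi_n.$$
The points $x_n$ will be chosen below, and no constant depends on them or on $n$. For $s\geq0$ we have $\|v_n\|_{H^s}=\|\phi_n\|_{H^s}\leq C_s\ep\, nN^{s-3/2-\delta}$. The second derivative of $|\xi|^\al$ does not vanish on the support of $\hat\phi$, so van der Corput's lemma \cite[Ch.~VIII]{St} gives
\begin{equation}\label{disp}
\|\pa_x^jv_n\|_{L^\infty}\leq CnN^{j-1-\delta}(1+|t|N^\al)^{-1/2},\qquad j=0,1,2.
\end{equation}
Hence $\|v_n\|_{C^{1+\delta}}\leq Cn(1+|t|N^\al)^{-1/2}$, which is summable in $n$, uniformly away from $t=0$.

Let $u^0=0$ and let $u^n$ be the solution equal to $\phi_1+\dots+\phi_n$ at $t=0$. These data have size $O(\ep)$ in $H^{(3+\delta)/2}$. We fix $\ep>0$ so small that every $u^n$ exists on $[-1,0]$ with $\|u^n_x\|_{L^\infty}\leq1$. By \eqref{Hs}, the remainder $r_n=u^n-u^{n-1}-v_n$ satisfies
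$$\|r_n\|_{H^3}\leq CnN^{3/2-\delta}.$$
It vanishes at $t=0$ and solves
$$\pa_tr_n+\tfrac12\pa_x\big((u^n+u^{n-1}+v_n)\,r_n\big)-Lr_n=-v_n\pa_xv_n-\pa_x(u^{n-1}v_n).$$
By \eqref{disp}, $\|v_n\pa_xv_n\|_{L^2}\leq Cn^2N^{-3/2-2\delta}$. As $t$ varies, $u^{n-1}$ and $v_n(\cdot+x_n)$ stay in compact subsets of $H^1$ that do not depend on $x_n$. So $\|u^{n-1}v_n\|_{H^1}\to0$ uniformly in $t$ as $x_n\to\infty$, and we choose $x_n$ inductively to make this norm at most $N^{-3/2-2\delta}$. The coefficient $u^n+u^{n-1}+v_n$ is uniformly Lipschitz, so the $L^2$ energy estimate gives
$$\|r_n\|_{L^2}\leq Cn^2N^{-3/2-2\delta}.$$
With $\theta=\frac12-\frac\delta3>0$, Sobolev embedding and interpolation now yield
$$\|r_n\|_{C^{1+\delta}}\leq C\|r_n\|_{H^{3/2+\delta}}\leq C\|r_n\|_{L^2}^{\theta}\|r_n\|_{H^3}^{1-\theta}\leq Cn^2N^{-\theta\delta}.$$
Therefore $u^n=\sum_{k\leq n}(v_k+r_k)$ converges in $C([-1,0],L^2)$, and in $C([-1,-\tau],C^{1+\delta})$ for every $0<\tau<1$. The limit $u$ is a solution on $[-1,0)$, and $u(\cdot,0)=\sum_n\phi_n$.

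Since $\int\phi\,dx=\int x\phi\,dx=0$, Taylor's formula at $x_n$ gives, for $t<0$,
$$N^{2+\delta}\Big|\int_\R u(x,t)\,\phi(N(x-x_n))\,dx\Big|\leq C\|u(\cdot,t)\|_{C^{1+\delta}}.$$
The $\phi_k$ have disjoint Fourier supports, so the left side tends to $\ep\, n\|\phi\|_{L^2}^2$ as $t\to0^-$. As $n$ is arbitrary, $\|u(\cdot,t)\|_{C^{1+\delta}}\to\infty$. A translation in time gives (b), with $u_0=u(\cdot,-1)$ and $T=1$. \eop

\begin{thebibliography}{99}

\bibitem{BH} J. Biello and J. K. Hunter. Nonlinear Hamiltonian waves with constant frequency and surface waves on vorticity discontinuities. \emph{Comm. Pure Appl. Math.} 63 (2010), 303--336.

\bibitem{BSa} J. L. Bona and J.-C. Saut. Dispersive blowup of solutions of generalized Korteweg--de Vries equations. \emph{J. Differential Equations} 103 (1993), 3--57.

\bibitem{BSm} J. L. Bona and R. Smith. The initial-value problem for the Korteweg--de Vries equation. \emph{Philos. Trans. Roy. Soc. London Ser. A} 278 (1975), 555--601.

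\bibitem{BNR} E. Botelho, K. T. Nguyen and M. Roy. Wave breaking for perturbed Burgers equations. arXiv:2605.17134.

\bibitem{CCG} A. Castro, D. C\'ordoba and F. Gancedo. Singularity formations for a surface wave model. \emph{Nonlinearity} 23 (2010), 2835--2847. Theorem numbers refer to arXiv:1004.3975.

\bibitem{DDL} H. Dong, D. Du and D. Li. Finite time singularities and global well-posedness for fractal Burgers equations. \emph{Indiana Univ. Math. J.} 58 (2009), 807--821.

\bibitem{H12} V. M. Hur. On the formation of singularities for surface water waves. \emph{Commun. Pure Appl. Anal.} 11 (2012), 1465--1474.

\bibitem{H17} V. M. Hur. Wave breaking in the Whitham equation. \emph{Adv. Math.} 317 (2017), 410--437.

\bibitem{HT} V. M. Hur and L. Tao. Wave breaking for the Whitham equation with fractional dispersion. \emph{Nonlinearity} 27 (2014), 2937--2949.

\bibitem{K} T. Kato. Quasi-linear equations of evolution, with applications to partial differential equations. \emph{Lecture Notes in Math.} 448, Springer (1975), 25--70.

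\bibitem{KP} T. Kato and G. Ponce. Commutator estimates and the Euler and Navier--Stokes equations. \emph{Comm. Pure Appl. Math.} 41 (1988), 891--907.

\bibitem{LPS} F. Linares, D. Pilod and J.-C. Saut. Dispersive perturbations of Burgers and hyperbolic equations I: local theory. \emph{SIAM J. Math. Anal.} 46 (2014), 1505--1537.

\bibitem{MW} J. Marsden and A. Weinstein. Coadjoint orbits, vortices, and Clebsch variables for incompressible fluids. \emph{Physica D} 7 (1983), 305--323.

\bibitem{OP} S.-J. Oh and F. Pasqualotto. Gradient blow-up for dispersive and dissipative perturbations of the Burgers equation. arXiv:2107.07172.

\bibitem{SW} J.-C. Saut and Y. Wang. The wave breaking for Whitham-type equations revisited. arXiv:2006.03803.

\bibitem{St} E. M. Stein. \emph{Harmonic Analysis: Real-Variable Methods, Orthogonality, and Oscillatory Integrals.} Princeton University Press, 1993.

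\bibitem{Y} R. Yang. Shock formation for the Burgers--Hilbert equation. arXiv:2006.05568.

\end{thebibliography}

\end{document}
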